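# Prequential probability: continuous betting = probability with hindsight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vovk proved that game-theoretic and measure-theoretic probability agree on analytic events in the binary prequential protocol. He asked when the gambling strategy involved can be made simple, and suggested looking at low levels of the Borel hierarchy. We determine exactly what continuous strategies can do. On analytic events, the game-theoretic probability defined by continuous, or even polynomial, strategies equals the measure-theoretic probability for a forecaster who has an infinitesimal amount of hindsight. The Borel-hierarchy question has a sharp answer: polynomial strategies suffice for all $F_\sigma$ null events, while no Baire class suffices for all $G_\delta$ null events. For analytic events that ignore summable changes of the forecasts, having probability zero is equivalent to being avoidable by a deterministic forecaster who must also satisfy an arbitrary continuous test. We also give a randomized polynomial-time procedure for laws proved by applying the Borel–Cantelli lemmas to Brownian functionals.

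## 1 Background

In Dawid's prequential framework [2] a forecaster is judged only by the forecasts he issues and the outcomes that follow. One way of judging him is to bet.

**Binary prequential protocol with betting**

FOR $n=1,2,\dots$:
 Forecaster chooses $p_n\in[0,1]$.
 Skeptic chooses a stake $s_n\in\mathbb R$.
 Reality chooses $y_n\in\{0,1\}$.
 Skeptic's capital changes by $s_n(y_n-p_n)$.
END FOR.

A set $E$ of sequences $(p_1,y_1,p_2,y_2,\dots)$ can be called null in two senses. It may have probability zero whenever the outcomes are generated according to the forecasts. Or Skeptic may be able to multiply his capital without bound on $E$, never risking debt. Extending a theorem of Ville [20], Vovk [23] showed that the two senses agree for analytic $E$, and that the corresponding upper probabilities agree as well.

His proof gives no control over Skeptic's strategy, not even measurability. In Section 7 of [23] he asked for general procedures that produce simple strategies for natural classes of null events. As candidates he proposed the low levels of the Borel hierarchy, noting that the strong law of large numbers and the law of the iterated logarithm live in $\Sigma^0_3$ and $\Delta^0_4$.

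Two examples show what is at stake. The strong law
$$\lim_{n\to\infty}\frac1n\sum_{i=1}^n(y_i-p_i)=0\tag{1}$$
is enforced by stakes that are polynomials in the forecasts [9]. The event
$$O:=\{\text{for all }n:\ y_n=1\iff p_n<1/2\},\tag{2}$$
which goes back to Oakes [13], is also null. Skeptic stakes plus or minus his capital according as $p_n<1/2$ or not. But no continuous strategy works for $O$.

The difference matters to Forecaster. He can deterministically defeat any continuous strategy [10, 25], so he can guarantee (1) whatever Reality does. He cannot avoid $O$. Which laws of probability behave like (1), and which like (2)?

## 2 This article

Sections 3 and 4 define game-theoretic probability with continuous strategies and measure-theoretic probability with hindsight. The main result, Theorem 1 in Section 5, says that they coincide on analytic events. Its harder half is proved in Section 6.

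Three sections of applications follow.

- Section 7 settles the question about the Borel hierarchy (Theorem 2).
- Section 8 treats a class of laws of arbitrary Borel complexity that includes both of Vovk's examples. These laws have polynomial strategies, and they are characterized by deterministic forecasting (Theorem 3).
- Section 9 gives an efficient procedure for a narrower class (Theorem 4), and states the limits of our results.

Several earlier results are close to ours. Dualities for strategies that need not be continuous appear in [12], [18, Chapter 9] and [5]. Vovk and Shen [24] treat open events using lower semicontinuous superfarthingales. Simple strategies have been built for individual laws, for example in [17, 9, 15].

On Forecaster's side, Olszewski and Sandroni [14] and Shmaya [19] show that very general tests can be passed by *randomized* forecasts. Deterministic forecasts were known to suffice for continuous versions of calibration [7, 4], and for laws already supplied with a continuous strategy [25]. Theorem 1 identifies all the analytic laws that have such a strategy.

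We borrow several ideas. Smoothing a test by random rounding comes from [7, 21]. The link between continuity and finite delay is familiar from the theory of infinite games [6]. Using forecasts to carry messages is due to Fortnow and Vohra [3]. The converse part of Theorem 3 adapts the betting arguments used for merging of opinions [22]. Theorem 4 combines the game-theoretic form of Lindeberg's method [17] with random simulation of the future, as in [1].

### Some notation and definitions

Let $\Omega:=\{0,1\}^\infty$, $\Pi^n:=([0,1]\times\{0,1\})^n$ and $\Pi:=([0,1]\times\{0,1\})^\infty$. An *event* is a subset of $\Pi$. We write $\pi\in\Pi$ as $(p,\omega)$, where $p=(p_n)$ and $\omega=(y_n)$. Prefixes of length $n$ are $\pi^n$ and $\omega^n$, and $\Lambda$ is the empty sequence. For $q\in[0,1]$ put $q[1]:=q$ and $q[0]:=1-q$. We use standard facts about Borel and analytic sets [8].

## 3 Continuous game-theoretic probability

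A *farthingale* is a function $V:\bigcup_n\Pi^n\to[0,\infty]$ such that
$$V(x)=(1-q)V(x,q,0)+qV(x,q,1)\quad\text{for all }x\text{ and all }q\in[0,1],$$
where $0\cdot\infty:=0$. For a *superfarthingale* we require only "$\ge$". A finite farthingale is Skeptic's capital when his stake is $V(x,q,1)-V(x,q,0)$.

We call $V$ *continuous* if it is finite and continuous on each $\Pi^n$. We call it *polynomial* if, for each $n$ and each $y_1,\dots,y_n$, it is a polynomial in $p_1,\dots,p_n$. Put
$$\mathbb P^{\rm game}(E):=\inf\Big\{V(\Lambda)\ \Big|\ V\text{ is a farthingale and }\sup_nV(\pi^n)\ge1\text{ for all }\pi\in E\Big\}.$$
Define $\mathbb P^{\rm cont}$ and $\mathbb P^{\rm poly}$ in the same way, using only continuous and only polynomial $V$, respectively. Then $\mathbb P^{\rm game}\le\mathbb P^{\rm cont}\le\mathbb P^{\rm poly}$.

**Lemma 1.** *Every finite superfarthingale $U$ is dominated by a farthingale $V$ with $V(\Lambda)=U(\Lambda)$. If $U$ is continuous or polynomial, so is $V$.*

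*Proof.* Use the stakes $s_n:=U(\pi^{n-1},p_n,1)-U(\pi^{n-1},p_n,0)$ and note that $U(\pi^n)\le U(\pi^{n-1})+s_n(y_n-p_n)$. ∎

An infinite sum of continuous farthingales need not be continuous, so the next property needs an argument.

**Lemma 2.** *If $\mathbb P^{\rm cont}(E_k)=0$ for all $k$, then $\mathbb P^{\rm cont}(\bigcup_kE_k)=0$.*

*Proof.* Fix $\eta\in(0,1)$ and put $b_k:=\eta2^{-k}$ and $\delta_k:=b_k/4$. Let $Z_k$ equal $b_k$ before round $k$, and $2\delta_k/(p_k[y_k]+\delta_k)$ from round $k$ on. This is a continuous superfarthingale. It reaches $1$ if $p_k[y_k]\le\delta_k$.

Choose a continuous farthingale $V_k$ with $V_k(\Lambda)\le b_k\delta_1\cdots\delta_k$ and $\sup_nV_k(\pi^n)\ge1$ on $E_k$. Define a continuous superfarthingale by
$$U_k(\pi^n):=b_k\quad(n\le k),\qquad U_k(\pi^n):=\frac{b_k\,V_k(\pi^n)}{\max\{b_k,V_k(\pi^k)\}}\quad(n>k).$$
If $p_i[y_i]>\delta_i$ for all $i\le k$, then $V_k(\pi^n)\le b_k$ for $n\le k$, and so $U_k=V_k$ after round $k$.

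Hence $\sum_k(Z_k+U_k)$ starts from $2\eta$ and has supremum at least $1$ on every $E_k$. On each $\Pi^n$ all but finitely many terms are constant, so the sum is continuous. Apply Lemma 1. ∎

## 4 Measure-theoretic probability with hindsight

A *forecasting system* is a function $\phi$ from finite binary strings to $[0,1]$. Let $\mathbb P_\phi$ be the measure on $\Omega$ under which $\phi(x)$ is the conditional probability that $1$ follows $x$. Put
$$\omega^\phi:=(\phi(\Lambda),y_1,\phi(y_1),y_2,\dots),\qquad \mathbb P^{\rm meas}(E):=\sup_\phi\mathbb P_\phi\{\omega\mid\omega^\phi\in E\}.$$
Outer measure is used where necessary. We will apply the following result as a black box.

**Vovk's theorem** ([23, Theorem 1]). *For every analytic event $E$, $\mathbb P^{\rm game}(E)=\mathbb P^{\rm meas}(E)$.*

We now allow the written record of the forecasts to be adjusted after the outcomes are seen. A *schedule* is a sequence $\varepsilon=(\varepsilon_n)$ of strictly positive numbers tending to $0$. An *$\varepsilon$-record* of $\phi$ is a map $\rho=(\rho_1,\rho_2,\dots):\Omega\to[0,1]^\infty$ such that, for all $n$,
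$$|\rho_n(\omega)-\phi(\omega^{n-1})|\le\varepsilon_n,\tag{3}$$
$$|\rho_i(\omega)-\rho_i(\tilde\omega)|\le\varepsilon_n\quad\text{whenever }i\le n\text{ and }\omega^{n-1}=\tilde\omega^{n-1}.\tag{4}$$
Condition (3) says that the record is nearly true. Condition (4) says that the outcomes from round $n$ on can move each of the first $n$ entries by at most $\varepsilon_n$. In particular, $\rho$ is continuous. Define
$$\mathbb P^\varepsilon(E):=\sup_{\phi,\rho}\mathbb P_\phi\{\omega\mid(\rho(\omega),\omega)\in E\},\qquad \mathbb P^{\rm hind}(E):=\inf_\varepsilon\mathbb P^\varepsilon(E),$$
where $\rho$ ranges over the $\varepsilon$-records of $\phi$. Exact records are allowed, so $\mathbb P^{\rm hind}\ge\mathbb P^{\rm meas}$.

For the event (2), take $\phi\equiv1/2$ and $\rho_n(\omega):=1/2-\min(\varepsilon_n,1/2)\,y_n$. This shows that $\mathbb P^{\rm hind}(O)=1$.

**Remark 1.** Let $E_\varepsilon$ consist of the sequences obtained from members of $E$ by changing each $p_n$ by at most $\varepsilon_n$. By (3),
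$$\mathbb P^\varepsilon(E)\le\mathbb P^{\rm meas}(E_\varepsilon).\tag{5}$$
This bound is convenient, but it cannot replace the definition. Let $D$ be the event that $p_n=1/2$ for $n\ge2$ and, for all large $n$, $y_n$ is the $n$th digit of a binary expansion of $p_1$. Then $\mathbb P^{\rm meas}(D_\varepsilon)=1$ for every $\varepsilon$. Yet $D$ is an $F_\sigma$ null event, so $\mathbb P^{\rm hind}(D)=0$ by Theorems 1 and 2 below.

## 5 Main result

**Theorem 1.** *For every analytic event $E$,*
$$\mathbb P^{\rm poly}(E)=\mathbb P^{\rm cont}(E)=\mathbb P^{\rm hind}(E).$$

Thus sensitivity to arbitrarily slight hindsight is the only obstacle to a continuous strategy. The right-hand side does not mention betting, so the existence of a continuous strategy can be checked by an ordinary probabilistic argument.

One inequality holds for all events.

**Proposition 1.** *For every $E\subseteq\Pi$, $\mathbb P^{\rm cont}(E)\ge\mathbb P^{\rm hind}(E)$.*

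*Proof.* Let $V$ be a continuous farthingale with $\sup_nV(\pi^n)\ge1$ on $E$, and let $\eta>0$. By compactness there is a schedule $\varepsilon$ with two properties:

- $\varepsilon_n\max_{\Pi^n}V\le\eta2^{-n}$;
- changing each forecast in an element of $\Pi^n$ by at most $\varepsilon_n$ changes $V$ by at most $\eta2^{-n}$.

Let $\rho$ be an $\varepsilon$-record of $\phi$, and write $\pi(\omega):=(\rho(\omega),\omega)$. For a string $x$ of length $n$ put $X_n(x):=V(\pi(x00\dots)^n)$. By (4),
$$|X_n(\omega^n)-V(\pi(\omega)^n)|\le\eta2^{-n}.\tag{6}$$

Now let $x$ have length $n-1$, and put $u:=\pi(x00\dots)^{n-1}$ and $r:=\rho_n(x00\dots)$. Then $X_{n-1}(x)=V(u)$. By (4), $|X_n(xy)-V(u,r,y)|\le\eta2^{-n}$ for both values of $y$. By (3), $|\phi(x)-r|\le\varepsilon_n$. Therefore
$$\sum_y\phi(x)[y]\,X_n(xy)\le\sum_yr[y]\,V(u,r,y)+2\eta2^{-n}=X_{n-1}(x)+2\eta2^{-n}.$$
So $X_n+2\eta2^{-n}$ is a non-negative $\mathbb P_\phi$-supermartingale. By (6), its supremum is at least $1$ when $\pi(\omega)\in E$. Ville's inequality gives $\mathbb P^\varepsilon(E)\le V(\Lambda)+2\eta$. ∎

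## 6 Proof of the inequality $\mathbb P^{\rm poly}\le\mathbb P^{\rm hind}$

Let $E$ be analytic and suppose $\mathbb P^\varepsilon(E)<a$. Fix $\eta\in(0,1/4)$ and put
$$\gamma_n:=\min\{\varepsilon_n/4,\ \eta2^{-n}\},\qquad N_n:=\lceil\gamma_n^{-4}\rceil .$$

The plan is to encode ever finer measurements of all past forecasts in the low-order digits of an artificial forecast. We apply Vovk's theorem to the artificial forecasts, and then average over the measurement errors.

### Readings and codes

A *reading* in round $n$ is a vector $r_n=(r_{n,1},\dots,r_{n,n})$ with entries in $\{0,1/N_n,\dots,1\}$. A sequence of readings is *accurate for* $p$ if
$$|r_{n,i}-p_i|\le\gamma_n\quad\text{for all }i\le n.\tag{7}$$
It can be accurate for at most one $p$.

There are finitely many readings in round $n$. So we can give them distinct *codes* $c_n(r_n)$ satisfying
$$\gamma_n/2\le c_n(r_n)-(1-2\gamma_n)r_{n,n}\le3\gamma_n/2 .$$
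Then, for $y\in\{0,1\}$,
$$|c_n(r_n)-r_{n,n}|\le3\gamma_n/2,\qquad c_n(r_n)[y]\ge(1-2\gamma_n)\,r_{n,n}[y]+\gamma_n/2.\tag{8}$$

Let $E'$ be the set of sequences $(c_1(r_1),y_1,c_2(r_2),y_2,\dots)$ such that the readings are accurate for some $p$ with $(p,\omega)\in E$. It is the projection of the intersection of $E\times\Pi$ with a closed set. Hence it is analytic.

**Lemma 3.** $\mathbb P^{\rm meas}(E')\le\mathbb P^\varepsilon(E)$.

*Proof.* Fix $\phi$. Let $F$ be the set of $\omega$ such that each $\phi(\omega^{n-1})$ is the code of a reading $r_n$, and these readings are accurate for some $p=p(\omega)$. By compactness, $F$ is closed. If $\omega^\phi\in E'$, then $\omega\in F$ and $(p(\omega),\omega)\in E$. So we may assume $F\ne\emptyset$, and it suffices to extend $\omega\mapsto p(\omega)$ to an $\varepsilon$-record of $\phi$.

For each string $x$ that has an extension in $F$, fix one such extension $x^*$. For $\omega\notin F$, let $x=\omega^m$ be its longest prefix with an extension in $F$. Put
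$$\rho_i(\omega):=p_i(x^*)\quad(i\le m+1),\qquad\rho_i(\omega):=\phi(\omega^{i-1})\quad(i>m+1).$$
For $\omega\in F$ put $\rho(\omega):=p(\omega)$.

By (7) and (8), the left-hand side of (3) is at most $5\gamma_n/2\le\varepsilon_n$.

To check (4), let $\omega^{n-1}=\tilde\omega^{n-1}=z$ and $i\le n$. If $z$ has no extension in $F$, then $\rho_i(\omega)=\rho_i(\tilde\omega)$. Otherwise each of these two numbers is $p_i$ evaluated at some extension of $z$ in $F$. Both are then within $\gamma_n$ of $r_{n,i}$, where $r_n$ is the reading coded by $\phi(z)$. So they differ by at most $2\gamma_n\le\varepsilon_n$. ∎

By Lemma 3 and Vovk's theorem, $\mathbb P^{\rm game}(E')<a$. Take a farthingale witnessing this, enlarge it slightly, and stop it when it reaches $1$. We obtain a farthingale $U$ with
$$U(\Lambda)<a,\qquad\liminf_nU(\pi^n)\ge1\ \text{ on }E'.$$
Codes lie in $(0,1)$, so $U$ is finite on all coded histories.

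### Averaging

Given $p$, draw all the $r_{n,i}$ independently, with $N_nr_{n,i}$ binomial with parameters $N_n$ and $p_i$. Write $\mathbb E_p$ for expectation over these draws, and define
$$V(\pi^n):=\Big(\prod_{k>n}(1+4\gamma_k)\Big)\;\mathbb E_p\,U\big(c_1(r_1),y_1,\dots,c_n(r_n),y_n\big).\tag{9}$$
The expectation is a finite sum, and its weights are polynomials in $p_1,\dots,p_n$. So $V$ is polynomial, however irregular $U$ may be.

**Lemma 4.** *$V$ is a superfarthingale, and $\liminf_nV(\pi^n)\ge1-\eta$ on $E$.*

*Proof.* Write $c$ for $c_n(r_n)$. By (8), for both $y$,
$$\frac{p_n[y]}{c[y]}\le\frac1{1-2\gamma_n}+\frac{2|p_n-r_{n,n}|}{\gamma_n}.$$
Since $\gamma_n\le1/8$ and $\mathbb E_p|p_n-r_{n,n}|\le\gamma_n^2/2$, the right-hand side has expectation at most $1+4\gamma_n$. For any coded history $u$ of length $n-1$,
$$\sum_yp_n[y]\,U(u,c,y)\le\Big(\max_y\frac{p_n[y]}{c[y]}\Big)U(u).$$
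The earlier readings are independent of $r_n$, and their law does not involve $p_n$. Taking expectations gives the superfarthingale inequality for $V$.

By Chebyshev's inequality, (7) fails with probability at most
$$\sum_n\frac n{4N_n\gamma_n^2}\le\sum_n\frac{n\gamma_n^2}4\le\eta .$$
If $\pi\in E$ and (7) holds, the coded sequence belongs to $E'$. Fatou's lemma gives the second claim. ∎

*Proof of Theorem 1.* Applying Lemma 1 to $V/(1-\eta)$ gives $\mathbb P^{\rm poly}(E)\le e^{4\eta}a/(1-\eta)$. Let $\eta\to0$, and take the infimum over $a$ and $\varepsilon$. This gives $\mathbb P^{\rm poly}(E)\le\mathbb P^{\rm hind}(E)$. Proposition 1 and the inequality $\mathbb P^{\rm cont}\le\mathbb P^{\rm poly}$ complete the proof. ∎

## 7 Application to the Borel hierarchy

For a countable ordinal $\alpha\ge1$, call $V$ *$\Sigma^0_\alpha$-measurable* if, on each $\Pi^n$, preimages of open sets belong to $\Sigma^0_\alpha$. Every Borel $V$ has this property for some $\alpha$. Recall that $\Sigma^0_2=F_\sigma$ and $\Pi^0_2=G_\delta$.

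**Theorem 2.**

(a) *If $E$ is $F_\sigma$ and $\mathbb P^{\rm meas}(E)=0$, then $\mathbb P^{\rm poly}(E)=0$. If $E$ is moreover presented as the union of a computable sequence of effectively closed sets, an algorithm finds, for each rational $\eta>0$, a computable continuous farthingale witnessing $\mathbb P^{\rm cont}(E)\le\eta$.*

(b) *For every countable $\alpha\ge1$ there is a $G_\delta$ event $E$ with $\mathbb P^{\rm meas}(E)=0$ such that every $\Sigma^0_\alpha$-measurable superfarthingale with finite initial value is non-increasing along some $\pi\in E$.*

*Proof.* (a) We first show that $\mathbb P^{\rm hind}(K)=\mathbb P^{\rm meas}(K)$ for closed $K$. For each $j$, use the schedule $\varepsilon_n=2^{-n}/j$ to choose $\phi_j$ and a record $\rho^{(j)}$ that give $K$ probability at least $\mathbb P^{\rm hind}(K)-1/j$. Pass to a subsequence along which $\phi_j\to\phi$ pointwise.

Then $\mathbb P_{\phi_j}\to\mathbb P_\phi$ weakly. By (3), $(\rho^{(j)}(\omega),\omega)\to\omega^\phi$ uniformly in $\omega$, in a product metric. So the corresponding laws on $\Pi$ converge weakly. Since $K$ is closed, $\mathbb P_\phi\{\omega^\phi\in K\}\ge\mathbb P^{\rm hind}(K)$, as required. The first claim now follows from Theorem 1 and Lemma 2.

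For the second claim, let $K$ be effectively closed and null, and let $b>0$ be rational. There is a strictly positive polynomial farthingale with $V(\Lambda)<b$ and $\sup_nV(\pi^n)>1$ on $K$. By compactness, it exceeds $1$ everywhere on $K$ by some fixed round $N$. We may take all later stakes to be zero and, after a small perturbation, all coefficients to be rational.

Since $\Pi$ is effectively compact, these strict inequalities are semidecidable. So such a $V$ can be found by search. The construction in Lemma 2 combines the resulting farthingales computably.

(b) Let $J:=[1/3,2/3]$, and choose a Borel set $A\subseteq J$ that is not in $\Sigma^0_\alpha$. The set $\{(q,\mathbf 1_A(q))\mid q\in J\}$ is Borel. It is therefore the projection, along the last coordinate, of a $G_\delta$ set $G\subseteq[0,1]\times\{0,1\}\times[0,1]$. Put
$$E:=\{\pi\mid(p_{2k-1},y_{2k-1},p_{2k})\in G\text{ for all }k\}.$$
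This is a $G_\delta$ event. In each odd round it requires an outcome of conditional probability at most $2/3$, so $\mathbb P^{\rm meas}(E)=0$.

Let $V$ be as in the statement, and let $x$ be a history of even length with $V(x)<\infty$. The set
$$\{q\in J\mid V(x,q,1)>V(x,q,0)\}$$
is in $\Sigma^0_\alpha$, so it differs from $A$ at some point $q$. For $y:=\mathbf 1_A(q)$, the value $V(x,q,y)$ is the minimum of $V(x,q,0)$ and $V(x,q,1)$. Hence $V(x,q,y)\le V(x)$.

Choose $q'$ with $(q,y,q')\in G$, and then $y'$ with $V(x,q,y,q',y')\le V(x,q,y)$. Repeating these two steps produces the required $\pi\in E$. ∎

Thus a procedure of the kind proposed in [23] exists for $\Sigma^0_2$, and for no level that contains $\Pi^0_2$.

## 8 Application to deterministic forecasting

The following observation is the basis of defensive forecasting [10, 25].

**Lemma 5.** *For every continuous farthingale $V$ there is a forecasting system $\chi$ such that $V$ is non-increasing along $\omega^\chi$ for every $\omega$.*

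*Proof.* The stake $s(q)$ is continuous in the current forecast $q$. Forecast $0$ if $s(0)\le0$. Otherwise forecast $1$ if $s(1)\ge0$. Otherwise forecast a zero of $s$. ∎

Theorem 1 and Lemma 5 give the following.

**Corollary 1.** *If $E$ is analytic and $\mathbb P^{\rm hind}(E)<1$, there is a forecasting system $\chi$ with $\omega^\chi\notin E$ for all $\omega$.*

By (5), it is enough that $\mathbb P^{\rm meas}(E_\varepsilon)<1$ for some schedule. In words, suppose a Borel test accepts true forecasts with probability bounded away from zero, even when they are recorded with errors from some fixed schedule, however small. Then a deterministic forecaster who knows nothing about the data passes the test on every sequence.

Call $E$ *insensitive* if $(p,\omega)\in E$ and $\sum_n|p_n-p'_n|<\infty$ imply $(p',\omega)\in E$. The violations of (1), of the law of the iterated logarithm, and of calibration with continuous weights are all insensitive.

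**Theorem 3.** *For an analytic insensitive event $E$ the following are equivalent.*

(a) $\mathbb P^{\rm meas}(E)=0$.

(b) *Some polynomial farthingale starting from $1$ is unbounded on every $\pi\in E$.*

(c) *For every continuous farthingale $W$ there is a forecasting system $\chi$ such that, for every $\omega$, $\omega^\chi\notin E$ and $W$ is bounded along $\omega^\chi$.*

Condition (c) describes these laws of probability by what a deterministic forecaster can guarantee. To prove that it implies (a) we need a zero-one law.

**Lemma 6.** *If $E$ is analytic and insensitive and $\mathbb P^{\rm meas}(E)>0$, then $\mathbb P_\psi\{\omega^\psi\in E\}=1$ for some forecasting system $\psi$.*

*Proof.* Choose $\phi$ and a compact set $K\subseteq\{\omega\mid\omega^\phi\in E\}$ with $\mathbb P_\phi(K)>0$. Let $h(x):=\mathbb P_\phi(K\mid x)$, with $h(x):=0$ for strings of probability zero. Call $x$ *live* if $h(x)>0$. By Lévy's zero-one law, every live string has an extension with $h\ge3/4$.

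The system $\psi$ alternates between two kinds of phase, beginning with the first.

- In a *steering* phase it uses the forecasts $0$ and $1$ to lead with certainty to a chosen extension with $h\ge3/4$.
- A *free* phase lasts while $h\ge1/2$. Here $\psi(x):=\phi(x)$ if both $x0$ and $x1$ are live. Otherwise $\psi(x)$ gives probability one to the live successor.

Define $\psi$ arbitrarily on strings that are not live.

If only $xy$ is live in a free phase, then $h(x)=\phi(x)[y]\,h(xy)$, and so
$$h(xy)-h(x)\ge|\psi(x)-\phi(x)|/2 .$$
Thus during a free phase $1-h$ is a non-negative $\mathbb P_\psi$-supermartingale, whose expected decrease at $x$ is at least $|\psi(x)-\phi(x)|/2$. It follows that the sum of $|\psi-\phi|$ over the phase is almost surely finite. By Ville's inequality, the phase ends with conditional probability at most $1/2$.

So, $\mathbb P_\psi$-almost surely, there are finitely many phases and $\sum_n|\psi(\omega^n)-\phi(\omega^n)|<\infty$. Almost surely all prefixes of $\omega$ are live, so $\omega\in K$. Insensitivity gives $\omega^\psi\in E$. ∎

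*Proof of Theorem 3.* (a)⇒(b). For a summable schedule, $E_\varepsilon=E$. By (5) and Theorem 1, $\mathbb P^{\rm poly}(E)=0$. Choose polynomial farthingales $V_k$ with $V_k(\Lambda)\le4^{-k}$ and $\sup_nV_k(\pi^n)\ge k$ on $E$.

Let $\pi_{(k)}$ be $\pi$ with its first $k$ forecasts replaced by $1/2$. Then $V_k(\pi_{(k)}^n)\le2^{-k}$ for $n\le k$. Put
$$U_k(\pi^n):=2^{-k}\quad(n\le k),\qquad U_k(\pi^n):=V_k(\pi_{(k)}^n)\quad(n>k).$$
The sum $\sum_kU_k$ is a polynomial superfarthingale starting from $1$. It is unbounded on $E$, because $\pi\in E$ implies $\pi_{(k)}\in E$. Apply Lemma 1.

(b)⇒(c). Apply Lemma 5 to the sum of $W$ and the farthingale in (b).

(c)⇒(a). Suppose (a) fails. Take $\psi$ from Lemma 6 and write $\psi_n:=\psi(\omega^{n-1})$. Let $\sigma_n$ be $2^{n-1}(\psi_n-p_n)$ clipped to $[-1/2,1/2]$, and define a continuous farthingale by
$$W(\pi^n):=\prod_{i\le n}\big(1+\sigma_i(y_i-p_i)\big).$$
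Take $\chi$ from (c), and evaluate everything along $\omega^\chi$. The product
$$M_n:=\prod_{i\le n}\big(1+\sigma_i(y_i-\psi_i)\big)$$
is a positive $\mathbb P_\psi$-martingale. Since $\sigma_i(\psi_i-p_i)\ge0$,
$$W(\pi^n)\ge M_n\prod_{i\le n}\Big(1+\tfrac23\sigma_i(\psi_i-p_i)\Big).\tag{10}$$
In particular, $M$ is bounded along every $\omega$.

Suppose $M_n\to0$ almost surely. By bounded convergence, $M$ is then unbounded on the positive-probability extensions of every string of positive probability. Choosing nested extensions gives an $\omega$ along which $M$ is unbounded, which is impossible.

Hence there is an $\omega$ with $\lim_nM_n>0$ and $\omega^\psi\in E$. For this $\omega$, (10) gives $\sum_i\sigma_i(\psi_i-p_i)<\infty$. The $i$th term equals $|\psi_i-p_i|/2$ whenever $|\psi_i-p_i|\ge2^{-i}$. So $\sum_i|\psi_i-p_i|<\infty$, and therefore $\omega^\chi\in E$. This contradicts (c). ∎

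Analytic insensitive null events are closed under countable unions. So a single deterministic forecasting system satisfies any given countable family of such laws on every sequence of outcomes.

## 9 Application to the limit theorems of probability theory

The word "polynomial" has so far described the form of a strategy, not its running time. We now give an efficient procedure for one class of laws.

Put $\xi_n:=y_n-p_n$, $v_n:=p_n(1-p_n)$, $S_n:=\sum_{i\le n}\xi_i$ and $A_n:=\sum_{i\le n}v_i$. Let $n(t)$ be the first $n$ with $A_n\ge t$, and put $S(t):=S_{n(t)}$. Note that $n(t)\ge4t$ and $A_{n(t)}<t+1/4$.

Fix $\theta>1$ and put $t_k:=\theta^k$. When $A_n\to\infty$, define
$$X_k(u):=t_k^{-1/2}S(ut_k),\qquad u\in[0,1].$$
Let $F_k$ be $[0,1]$-valued functionals on the bounded functions on $[0,1]$, Lipschitz in the uniform norm with constant $O(t_k^{0.01})$. Put $f_k:=\mathbb EF_k(B)$, where $B$ is standard Brownian motion.

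An *operation* is an arithmetic operation or comparison on real numbers, an evaluation of an exponential or a power, a standard normal draw, or an evaluation of some $F_k$ on a step function.

**Theorem 4.** *Suppose that one of the following holds.*

(a) *$\sum_kf_k<\infty$, and $E$ is the event that $A_n\to\infty$ and $\sum_kF_k(X_k)=\infty$.*

(b) *$\sum_kf_k=\infty$, each $F_k$ depends only on increments over $[1/\theta,1]$, and $E$ is the event that $A_n\to\infty$ and $\sum_kF_k(X_k)<\infty$.*

*Then for each $\eta>0$ Skeptic has a randomized strategy that never risks debt and uses $n^{O(1)}$ operations in round $n$. For each $\pi\in E$, its capital is unbounded with probability at least $1-\eta$.*

*Proof.* We ignore finitely many $k$, and write $t$ for $t_k$. Put $m:=\lceil t^{0.1}\rceil$ and $\tau:=t^{0.4}$. Let $a_0<\dots<a_m=t$ be equally spaced, with $a_0:=t^{0.9}$ in case (a) and $a_0:=t/\theta$ in case (b). Put $\Delta_j:=S(a_j)-S(a_{j-1})$.

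*Oscillations.* Let $\lambda:=t^{-0.45}$. For each $j$ and each sign, open an account with capital $1/t$ after round $n(a_{j-1})$. Run it until round $n(a_j)$ using the superfarthingale
$$t^{-1}\exp\Big(\pm\lambda\sum\xi_i-\lambda^2\sum v_i\Big)$$
and Lemma 1. The superfarthingale property follows from $e^z\le1+z+z^2$ for $|z|\le1$. In case (a), also run two such accounts from round $k$ to round $n(a_0)$.

The total initial capital over all $k$ is finite. If the total capital stays bounded, then for large $k$ the oscillation of $S$ is $O(t^{0.46})$ on each $[a_{j-1},a_j]$, and also on $[0,a_0]$ in case (a). We may assume this bound when proving that the capital is unbounded on $E$.

*Smoothing.* Let $F^*:=F_k$ in case (a) and $F^*:=1-F_k$ in case (b), and put $f^*:=\mathbb EF^*(B)$. For $x\in\mathbb R^m$, let $G_0(x)$ be the value of $F^*$ on the step function
$$u\mapsto t^{-1/2}\sum_{j\ge1:\,a_j\le ut}x_j .$$
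Put $G(x):=\mathbb EG_0(x+\tau Z)$, where $Z$ is standard normal in $\mathbb R^m$.

The added noise moves the step function by $O(\tau\sqrt{m/t})=O(t^{-0.05})$ in expected uniform norm. The rescaled oscillations are $O(t^{-0.04})$, for $S$ and, in expectation, for Brownian motion. The Lipschitz condition therefore gives
$$G(\Delta)=F^*(X_k)+O(t^{-0.03}),\qquad\mathbb EG(\Delta^B)=f^*+O(t^{-0.03}),\tag{11}$$
where $\Delta^B$ is the vector of Brownian increments on the same grid. As a Gaussian smoothing of a bounded function, $G$ has $r$th partial derivatives $O(\tau^{-r})$ in each coordinate.

*Hedging.* For $a\in[a_{j-1},a_j]$ put
$$g_j(a,s):=\mathbb E\,G\big(\Delta_1,\dots,\Delta_{j-1},\ s+B(a_j)-B(a),\ \Delta^B_{j+1},\dots,\Delta^B_m\big).$$
Then $\partial_s^rg_j=O(\tau^{-r})$ and $\partial_ag_j=-\frac12\partial_s^2g_j=O(\tau^{-2})$. Define
$$H_n:=g_j\big(A_n,\ S_n-S(a_{j-1})\big)\quad\text{for }n(a_{j-1})\le n<n(a_j),$$
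and $H_{n(t)}:=G(\Delta)$. Let $\bar H_n$ be the average of $H_n$ over $y_n$ with weights $p_n[y_n]$.

Consider a round $n$ with $n(a_{j-1})<n\le n(a_j)$, and put $s:=S_{n-1}-S(a_{j-1})$. Which of the next two cases occurs is known before $y_n$.

- If $n<n(a_j)$, then $H_n=g_j(A_n,s+\xi_n)$ and $H_{n-1}=\mathbb Eg_j(A_n,s+\sqrt{v_n}\,\zeta)$, with $\zeta$ standard normal. The two increments have the same first two moments, and third absolute moments at most $v_n$. Taylor's formula gives $\bar H_n\le H_{n-1}+O(v_n\tau^{-3})$.
- If $n=n(a_j)$, then $H_n=g_j(a_j,s+\xi_n)+O(\tau^{-2})$. Hence $\bar H_n\le H_{n-1}+O(\tau^{-2})$.

The errors total $O(t\tau^{-3}+m\tau^{-2})=O(t^{-0.2})$. In round $n$, stake the difference between the values of $H_n$ for $y_n=1$ and $y_n=0$. This gains $H_n-\bar H_n$. Also $H_{n(a_0)}=f^*+O(t^{-0.03})$ by (11). So, on every $\pi$, the cumulative gain of the $k$th hedge after round $n$ is at least
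$$H_n-f^*-O(t^{-0.03}).\tag{12}$$

*Sampling.* A hedge that is active in round $n$ has $a_0\le n$. Thus there are $O(\log n)$ active hedges, each with $t=O(n^{10/9})$. Each stake is a difference of two expectations of $[0,1]$-valued variables, and these can be simulated in $n^{O(1)}$ operations.

Averaging $n^{O(1)}$ samples, we can arrange that with probability at least $1-\eta$ all stakes in all rounds $n$ are accurate to within $n^{-2}$. In that case (12) still holds, for either outcome in the current round. Skeptic skips any bet that could put the hedging capital into debt. With the choices below, this never happens when the estimates are accurate. The oscillation accounts also need only $n^{O(1)}$ operations in round $n$.

*Combining the hedges.* In case (a), run all the hedges together, with initial capital exceeding $\sum_k(f_k+O(t_k^{-0.03}))<\infty$. By (11) and (12), once the $k$th hedge is complete the capital is at least $\sum_{i\le k}F_i(X_i)-O(1)$. This is unbounded on $E$.

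In case (b), the hedges occupy consecutive stretches of rounds. Scale each one by a quarter of the capital available when it begins. The $k$th hedge then multiplies the capital by at least
$$1+\tfrac14\big(f_k-F_k(X_k)-O(t_k^{-0.03})\big).$$
The product of these factors diverges on $E$. ∎

For example, let $[z]$ be $z$ clipped to $[0,1]$. Part (a) applies to
$$F_k(X)=\Big[\sup_uX(u)-\sqrt{2c\ln k}\Big],\qquad c>1,$$
and part (b) applies to
$$F_k(X)=\Big[X(1)-X(1/\theta)-\sqrt{2c(1-1/\theta)\ln k}\Big],\qquad 0<c<1.$$
These are the two steps in the usual proof of the law of the iterated logarithm. The procedure turns each into a strategy.

Some restriction like that in Theorem 4 is needed, and Theorems 1 and 3 cannot be made effective in general. Even when all forecasts equal $1/2$, there is an effective $G_\delta$ null set on which no computable strategy is always unbounded [16]. Liu and Meng [11] have recently shown that this remains so when the gambler may choose the order of his bets. The hardness results of [3] are a further obstacle to an efficient procedure for arbitrary tests.

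We leave two questions open. Can Theorem 4 be derandomized for general $F_k$? Is there an analogue of Theorem 1 for the lower semicontinuous superfarthingales of [24]?
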